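\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Covering subgroups and quartic fields]{On covering subgroups and the Kronecker classes of quartic fields}
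\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a normal subgroup of index $n$ in a finite group $A$, and suppose that $G$ is the union of the $A$-conjugates of a subgroup $U$. Motivated by a problem on Kronecker equivalence of number fields, Neumann and Praeger conjectured that $|G:U|$ is bounded by a function of $n$. This was proved for $n=2$ by Saxl in 1988, and for $n=3$ by Cazzola, Gogniat and Spiga in 2025. In this paper we settle the case $n=4$. We prove that $|G:U|$ is $1$, $3$ or $21$, and we describe the groups that arise. As an application, we show that a field which is Kronecker equivalent to a quartic extension $K/k$ of number fields has degree $4$, $12$ or $84$ over $k$, and for every such extension we determine which of these degrees occur. In particular, no quartic extension lies in an infinite Kronecker tower.
\end{abstract}

\maketitle

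\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $A$ be a finite group and let $U$ be a proper subgroup of $A$. In the action of $A$ on the cosets of $U$, the elements with a fixed point are those that lie in a conjugate of $U$, and the remaining elements are called \emph{derangements}. Jordan \cite{Jordan} proved in 1872 that derangements always exist, and we refer to Harper's survey \cite{Harper} for an account of the theory that has grown out of this observation. A normal subgroup $G$ of $A$, however, may contain $U$ properly and still have no derangements. This happens precisely when
\begin{equation}\label{e:cover}
G = \bigcup_{a \in A} U^a,
\end{equation}
in which case $U$ is called an \emph{$A$-covering subgroup} of $G$. For instance, we can take $A = \Alt_4$, with $|G|=4$ and $|U|=2$.

Covering subgroups arise naturally in algebraic number theory. Given a finite extension $K/k$ of number fields, let $D(K/k)$ be the set of primes of $k$ that have a prime divisor of residue degree one in $K$. Following Jehne \cite{Jehne}, two extensions $K/k$ and $L/k$ are \emph{Kronecker equivalent} if $D(K/k)$ and $D(L/k)$ differ by a finite set. Kronecker equivalent fields can have different degrees, and a basic problem is to decide whether the degrees in a given Kronecker class are bounded. In particular, one would like to know if a class can contain an infinite ascending chain of fields, which is called an \emph{infinite Kronecker tower}. When $K/k$ is Galois of degree $n$, the Chebotarev density theorem turns this into a problem on covering subgroups with $|A:G|=n$ (see \cite{Klingen,P94}). This leads to the following conjecture, which is recorded as Problem 11.71 in the Kourovka Notebook \cite{Kou}.

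\begin{conj}[Neumann and Praeger]
For each positive integer $n$ there is a constant $f(n)$ such that $|G:U| \leqs f(n)$ whenever \eqref{e:cover} holds with $|A:G|=n$.
\end{conj}

Write $f(n)$ for the least such constant, when it exists. Jordan's theorem gives $f(1)=1$. Saxl \cite{Saxl} proved that $f(2)=1$, and even this case relies on the Classification of Finite Simple Groups. For arbitrary $n$, Praeger \cite{P88,P94} bounded $|G:U|$ under the assumption that $U$ is maximal in $G$, and in \cite{P91} she determined the groups attached to the second minimal fields in the Kronecker classes of small degree. More recently, Fusari, Harper and Spiga \cite{FHS} have bounded $|G:U|$ in terms of $n$ and the length of an $A$-chief series of $G$. These results do not bound the length of a chain of subgroups from $U$ to $G$, which is the main difficulty. Indeed, the case $n=3$ was only resolved in 2025, when Cazzola, Gogniat and Spiga \cite{CGS} deduced the bound $f(3) \leqs 10$ from a theorem on cliques in derangement graphs.

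Our main result settles the case $n=4$ and shows that $f(4)=21$.

\begin{theorem}\label{t:main}
Let $G$ be a normal subgroup of index $4$ in a finite group $A$ and let $U$ be an $A$-covering subgroup of $G$. Then $|G:U| \in \{1,3,21\}$. More precisely, if $U \ne G$ and $U$ is core-free in $A$, then $(A,G,U)$ is one of the cases in Table \ref{tab:main}, and each of these cases occurs.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{cllll} \hline
|G:U| & A & G & U & A/G \\ \hline
3 & 3^2{:}Z_8 & 3^2{:}2 & \Sym_3 & Z_4 \\
3 & 3^2{:}Q_8 & 3^2{:}2 & \Sym_3 & 2^2 \\
21 & 7^3{:}(3^{1+2}{:}Q_8) & 7^3{:}(3^{1+2}{:}2) & 7^2{:}(3 \times \Sym_3) & 2^2 \\ \hline
\end{array}
\]
\caption{The triples $(A,G,U)$ in Theorem \ref{t:main}}
\label{tab:main}
\end{table}

\begin{remk}\label{r:main}
Some comments on Theorem \ref{t:main} are in order.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] In the first two rows of Table \ref{tab:main}, the cosets of $U$ in $A$ are the $12$ affine lines in $\F_3^2$. The role of $Z_8$ and $Q_8$ in this problem was discovered by Jehne \cite{Jehne}.

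\item[(b)] In the last row, the cosets of $U$ in $A$ are $84$ affine planes in $\F_7^3$. The example exists because the $12$ lines of the Hesse arrangement cover the projective plane over $\F_7$, a fact that is familiar in its dual form from the theory of blocking sets (see \cite{BBW}).

\item[(c)] The Classification enters the proof only through a result of Saxl on simple groups, which we state as Lemma \ref{l:saxl}. No computer calculations are needed.

\item[(d)] Our argument depends on the precise structure of the groups in Table \ref{tab:main}, and we make no claim about the conjecture for $n \geqs 5$.
\end{itemize}
\end{remk}

Theorem \ref{t:main} allows us to determine the degrees in the Kronecker class of an arbitrary quartic extension, which need not be Galois.

\begin{corol}\label{c:quartic}
Let $K/k$ be a quartic extension of number fields and let $\Gamma \leqs \Sym_4$ be the Galois group of its normal closure. If $L/k$ is Kronecker equivalent to $K/k$, then $L$ contains a $k$-conjugate of $K$ and $[L:k] \in \{4,12,84\}$. Moreover, there is such a field $L$ of degree $d>4$ over $k$ if and only if $(\Gamma,d)$ appears in Table \ref{tab:fields} and $K$ is contained in a Galois extension $F/k$ with the stated properties.
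\end{corol}

\begin{table}[h]
\[
\begin{array}{lll} \hline
\Gamma & d & \mbox{Conditions} \\ \hline
Z_4 & 12 & \Gal(F/k) \cong Z_8 \\
2^2 & 12,\, 84 & \Gal(F/k) \cong Q_8 \\
{\rm D}_8 & 12 & \Gal(F/k) \cong {\rm SD}_{16},\; \Gal(F/K) \cong 2^2 \\ \hline
\end{array}
\]
\caption{The degrees $d>4$ in Corollary \ref{c:quartic}}
\label{tab:fields}
\end{table}

The cases $\Gamma = \Alt_4$ and $\Sym_4$, where $L$ is necessarily conjugate to $K$, go back to Guralnick \cite{Gur} and Praeger \cite{P91}. For an example at the other extreme, recall that $\mathbb{Q}(\sqrt{2},\sqrt{3})$ lies in Dedekind's quaternion field, which is obtained by adjoining a square root of $(2+\sqrt{2})(3+\sqrt{3})$. So there is a number field of degree $84$ in which, with finitely many exceptions, a rational prime $p$ has a divisor of degree one if and only if $p \equiv \pm 1 \pmod{24}$, and no field of larger degree has this property.

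Together with the results of \cite{CGS,Saxl}, we obtain the following uniform statement.

\begin{corol}\label{c:tower}
Let $K/k$ be an extension of number fields of degree at most $4$. Then every field in the Kronecker class of $K$ has degree at most $84$ over $k$. In particular, this class does not contain an infinite Kronecker tower.
\end{corol}

The paper is organized as follows. In Section \ref{s:prel} we recast the problem in terms of permutation groups and we prove several general lemmas. The examples in Table \ref{tab:main} are constructed in Section \ref{s:ex}, and Theorem \ref{t:main} is proved in Section \ref{s:proof}. The two corollaries are established in Section \ref{s:fields}.

Let us indicate how the proof works. We refine $U \leqs G$ to a chain in which each subgroup is maximal in the next, and we descend this chain one step at a time. At each step, the problem is to replace the points of a known permutation group by primitive blocks, without creating a derangement in $G$. A colouring argument shows that the blocks must be of affine type. In that case, each element of $G$ gives a covering of a vector space by affine subspaces, one for each block that it fixes, so the elements fixing few blocks impose very strong conditions. We find that the blocks have size $3$ at the first step and size $7$ at the second, and that a third step is impossible.

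\section{Preliminaries}\label{s:prel}

\subsection{Notation}\label{ss:nota}

All groups are finite and act on the right. We write $Z_n$, or just $n$, for a cyclic group of order $n$, and $p^d$ for an elementary abelian group of that order. The quaternion group of order $8$ is $Q_8$, while ${\rm D}_8$ and ${\rm SD}_{16}$ are the dihedral and semidihedral groups of the indicated orders, and $3^{1+2}$ is extraspecial of order $27$. A split extension with normal subgroup $B$ and complement $C$ is denoted $B{:}C$. If $B$ acts on a set $\Sigma$, then $B^{\Sigma}$ is the induced permutation group and $\Fix_{\Sigma}(x)$ is the set of fixed points of $x \in B$. We refer to \cite{DM} for basic facts on primitive groups.

We will repeatedly use the following consequences of counting. A group is not the union of $q$ or fewer subgroups of index $q>1$. And if a vector space over $\F_p$ is the union of $p+1$ hyperplanes, then they are the $p+1$ hyperplanes containing some subspace of codimension $2$.

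\subsection{Setup}\label{ss:setup}

\begin{defn}\label{d:adm}
An \emph{admissible group} is a transitive permutation group $A \leqs \Sym(\Omega)$, together with a normal subgroup $G$ of index $4$ that has four orbits on $\Omega$ and contains no derangements.
\end{defn}

Here $A/G$ acts regularly on the set of $G$-orbits, so $G$ contains each point stabilizer $U$. Thus the admissible groups correspond to the triples $(A,G,U)$ in Theorem \ref{t:main} with $U$ core-free, and $|\Omega| = 4|G:U|$. If $\Sigma$ is a system of blocks for $A$ refining the partition into $G$-orbits, then the kernel of $A$ on $\Sigma$ lies in $G$, and $A^{\Sigma}$ is admissible with normal subgroup $G^{\Sigma}$.

\begin{defn}\label{d:ext}
Let $X \leqs \Sym(\Sigma)$ be admissible. An \emph{extension} of $X$ is an admissible group $A \leqs \Sym(\Omega)$ with a system of blocks $\{\Delta_{\s} : \s \in \Sigma\}$ of size $q>1$, refining the partition into $G$-orbits, such that
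\begin{itemize}
\item[(i)] $A^{\Sigma}=X$ and $G^{\Sigma}$ is the given normal subgroup of $X$; and
\item[(ii)] the stabilizer $A_{\s}$ is primitive on $\Delta_{\s}$.
\end{itemize}
\end{defn}

For the rest of Section \ref{s:prel}, let $A$ be an extension of $X$ and let $K$ be the kernel of $A$ on $\Sigma$. Note that a nontrivial normal subgroup of $A$ contained in $K$ acts nontrivially, and hence transitively, on every block. We say that the extension is \emph{affine} if $K$ contains an abelian minimal normal subgroup of $A$.

\subsection{Affine extensions}\label{ss:affine}

Suppose the extension is affine. Then $q$ is a power of a prime $p$ and the group induced by $A_{\s}$ on $\Delta_{\s}$ has an elementary abelian regular socle $V_{\s}$, on which $A_{\s}$ acts irreducibly. Let $V$ be the group of elements of $K$ that induce an element of $V_{\s}$ on $\Delta_{\s}$ for all $\s$. This is an elementary abelian normal $p$-subgroup of $A$, which we view as a vector space over $\F_p$. If $W_{\s}$ is the kernel of $V$ on $\Delta_{\s}$, then
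\[
V/W_{\s} \cong V_{\s}, \quad \bigcap_{\s \in \Sigma} W_{\s} = 1, \quad C_K(V)=V,
\]
where the last equality holds since $V_{\s}$ is self-centralizing in $\Sym(\Delta_{\s})$. As $V \leqs G$ contains no derangements, we also have
\begin{equation}\label{e:V}
V = \bigcup_{\s \in \Sigma} W_{\s}, \quad q < |\Sigma|.
\end{equation}

\begin{lem}\label{l:coset}
Let $x \in G$ and set $\Lambda = \Fix_{\Sigma}(x)$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] For $\s \in \Lambda$, the set $Y_{\s}$ of $v \in V$ such that $xv$ fixes a point of $\Delta_{\s}$ is a coset of $W_{\s}[V,x]$, a subgroup of index $|C_{V_{\s}}(x)|$ in $V$. Moreover, $V = \bigcup_{\s \in \Lambda} Y_{\s}$.
\item[{\rm (ii)}] If $|\Lambda|<p$, then $C_{V_{\s}}(x)=1$ for some $\s \in \Lambda$.
\item[{\rm (iii)}] Suppose $x$ is a $p$-element and $\Lambda$ is a block for $X$ of size $p$. Then the subgroups $W_{\s}$ with $\s \in \Lambda$ are equal, and $x$ has fixed points in exactly one of the sets $\Delta_{\s}$.
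\end{itemize}
\end{lem}

\begin{proof}
Fix $\alpha \in \Delta_{\s}$ and choose $u \in V$ so that $xu$ fixes $\alpha$. For $v,w \in V$, the element $xuv$ maps $\alpha^w$ to $\alpha^{w^xv}$. So it fixes $\alpha^w$ if and only if $[w,x]v \in W_{\s}$, and thus $Y_{\s} = uW_{\s}[V,x]$. The index is $|V_{\s}:[V_{\s},x]| = |C_{V_{\s}}(x)|$, and the sets $Y_{\s}$ cover $V$ since $xV \subseteq G$. This proves (i), and (ii) follows immediately.

In (iii), each $C_{V_{\s}}(x)$ is nontrivial, so $V$ is covered by $p$ proper affine subspaces. These must be pairwise disjoint hyperplanes, which are therefore parallel. Exactly one of them contains the identity, which gives the second claim. In addition, $\prod_{\tau \in \Lambda} W_{\tau}$ is a proper subgroup of $V$. For $\s \in \Lambda$ it contains $W_{\s}$ and is normalized by $A_{\s}$, so it is equal to $W_{\s}$ by irreducibility.
\end{proof}

If $q=p$, then $A_{\s}$ acts on $V_{\s}$ via a character $\lambda_{\s} : A_{\s} \to \F_p^{\times}$.

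\begin{lem}\label{l:scalar}
Suppose $q=p$. For each $\s \in \Sigma$, there are at least $p+1$ elements $\tau \in \Sigma$ such that $\lambda_{\tau}$ and $\lambda_{\s}$ agree on $K$.
\end{lem}

\begin{proof}
As a $K$-module, $V$ embeds in $\bigoplus_{\s} V_{\s}$. So $V$ is the direct sum of its eigenspaces $V^{\mu}$, where $\mu$ runs through the restrictions of the $\lambda_{\s}$ to $K$, and these eigenspaces are permuted transitively by $A$. If $\lambda_{\tau}$ restricts to $\mu$, then $W_{\tau}$ is the sum of a hyperplane of $V^{\mu}$ and all the other eigenspaces. If the lemma fails, then in each $V^{\mu}$ we can choose a vector outside all of these hyperplanes. The sum of these vectors lies in no $W_{\tau}$, contradicting \eqref{e:V}.
\end{proof}

The next result will allow us to exclude the prime $2$.

\begin{lem}\label{l:two}
Suppose $X = O{:}H$, where $|O|$ is odd and $H$ is a $2$-group, and suppose there is an element $t \in Z(H) \cap G^{\Sigma}$ such that $H$ is transitive on $\Fix_{\Sigma}(t)$. Then $X$ has no affine extension with $p=2$.
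\end{lem}

\begin{proof}
Let $A$ be such an extension. First we reduce to the case where $|K:V|$ is odd. Let $B \leqs A$ be minimal subject to $A=KB$. Then $B \cap K$ lies in the Frattini subgroup of $B$, so it is nilpotent. The group $A_1 = VB$ is transitive on $\Omega$, it is admissible with normal subgroup $G \cap A_1$, and it induces $X$ on $\Sigma$ with kernel $V(B \cap K)$. The normal $2$-subgroup $T = VO_2(B \cap K)$ of $A_1$ has odd index in this kernel. Among the systems of blocks for $A_1$ that properly refine $\{\Delta_{\s}\}$, choose a coarsest one, say $\Omega'$. Then $A_1^{\Omega'}$ is an extension of $X$, and $T$ is transitive on each of its blocks. A nontrivial normal $2$-subgroup of a primitive group is its socle, so this extension is affine with $p=2$, and its subgroup $V$ is the image of $T$. This completes the reduction.

Now the preimage of $O$ in $A$ has the form $V{:}R$ with $|R|$ odd, and $A = VN$ with $N = N_A(R)$, by the Schur--Zassenhaus theorem and the Frattini argument. The subgroup $N \cap V = C_V(R)$ is normal in $A$ and it is centralized by $VR$, which has $2$-power index in $A$. So if it is nontrivial, then it contains a nontrivial element of $Z(A)$, which is a derangement in $G$. Therefore $N \cap V=1$. Since $|K:V|$ is odd, we may identify $H$ with a Sylow $2$-subgroup of $N$.

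With this identification, $t \in G$ has a fixed point on $\Omega$. Since $H$ centralizes $t$, it follows that $t$ has a fixed point in $\Delta_{\s}$ for every $\s \in \Fix_{\Sigma}(t)$. So the sets $Y_{\s}$ attached to $t$ in Lemma \ref{l:coset}(i) are subgroups. They are proper, since $t$ is a $2$-element, they cover $V$, and they are permuted transitively by $H$. Let $Y$ be their intersection. The $2$-group $H$ fixes a nontrivial element of $V/Y$. This element lies in some $Y_{\s}/Y$ and hence in all of them, which is a contradiction.
\end{proof}

\subsection{Nonabelian kernels}\label{ss:nonab}

We will need the following result from \cite{Saxl}.

\begin{lem}[Saxl]\label{l:saxl}
If $R$ is a proper subgroup of a nonabelian finite simple group $T$, then some element of $T$ lies in no $\Aut(T)$-conjugate of $R$.
\end{lem}

We also use Scott's lemma \cite{Scott}: if $S$ is a subgroup of a direct product of nonabelian simple groups and $S$ projects onto each factor, then $S$ is a direct product of full diagonal subgroups, whose supports partition the set of factors. The use of colourings to find derangements in this situation is standard; see \cite{FPS,P88}, for example.

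\begin{lem}\label{l:nonab}
Suppose $K \ne 1$ and one of the following holds:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $|\Sigma| \in \{4,12\}$;
\item[{\rm (ii)}] $|\Sigma|=84$ and $X$ has a normal Sylow $7$-subgroup $M$, with orbits of length $7$, such that $M = \la M_{\s},M_{\tau} \ra$ whenever $\s$ and $\tau$ lie in distinct $M$-orbits.
\end{itemize}
Then the extension is affine.
\end{lem}

\begin{proof}
Suppose not, so $K$ contains a minimal normal subgroup $N = \prod_{i \in I} T_i$ of $A$, where each $T_i$ is identified with a fixed nonabelian simple group $T$. Let $I_{\s}$ be the set of $i \in I$ such that $T_i$ acts nontrivially on $\Delta_{\s}$, and let $\alpha \in \Delta_{\s}$.

We claim that $N_{\alpha}$ projects onto $T_i$ for all $i \in I_{\s}$. The orbits of $A_{\s}$ on $I_{\s}$ correspond to minimal normal subgroups of a primitive group, so there are at most two. If there are two, then both subgroups are transitive and the claim follows. Otherwise, $A_{\alpha}$ is transitive on $I_{\s}$ since $A_{\s} = NA_{\alpha}$. In this case, as $\s$, $\alpha \in \Delta_{\s}$ and $i \in I_{\s}$ vary, the projections of $N_{\alpha}$ to $T_i$ are all $\Aut(T)$-conjugate to a single subgroup of $T$. If this subgroup is proper, then Lemma \ref{l:saxl} provides a derangement $(y,\ldots,y) \in N$. This justifies the claim.

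By Scott's lemma, the image of $N_{\alpha}$ in $\prod_{i \in I_{\s}} T_i$ is a product of full diagonal subgroups. Their supports form a partition $\Pi_{\s}$ of $I_{\s}$, which does not depend on $\alpha \in \Delta_{\s}$. Each part has size at least $2$, because a factor $T_i$ contained in $N_{\alpha}$ acts trivially on $\Delta_{\s}$. Now $T$ has elements of four distinct orders, by Burnside's $p^aq^b$ theorem, and every element of $N$ has a fixed point. So the set $\mathcal{P} = \{\Pi_{\s} : \s \in \Sigma\}$ has the following property:
\begin{itemize}
\item[$(\star)$] For every colouring of $I$ with four colours, the set has a member all of whose parts are monochromatic.
\end{itemize}

Join $\Pi_{\s}$ to $\Pi_{\tau}$ if $I_{\s}$ meets $I_{\tau}$, and let $\mathcal{Q}$ be a connected component of the resulting graph on $\mathcal{P}$. The components are permuted transitively by $A$ and they involve disjoint subsets of $I$. Therefore, $m = |\mathcal{Q}|$ divides $|\Sigma|$ and $\mathcal{Q}$ also satisfies $(\star)$. In a uniformly random colouring, all the parts of $\Pi_{\s}$ are monochromatic with probability $4^{-e}$, where $e = |I_{\s}|-|\Pi_{\s}| \geqs |I_{\s}|/2$. Hence $4^e \leqs m$.

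Next we show that $m \leqs 12$. This is clear in (i), so assume (ii). Then $e \leqs 3$ and $|I_{\s}| \leqs 6$. If $I_{\s}$ meets $I_{\tau}$ only when $\s$ and $\tau$ are in the same $M$-orbit, then $m \leqs 7$. So suppose $i \in I_{\s} \cap I_{\tau}$, where $\s$ and $\tau$ are in distinct $M$-orbits, and let $R$ be a Sylow $7$-subgroup of $A$. Since $R_{\s}$ fixes $I_{\s}$ pointwise and $R_{\tau}$ fixes $I_{\tau}$ pointwise, the group $R = \la R_{\s},R_{\tau} \ra$ fixes each point of the orbit $i^K \subseteq I_{\s} \cap I_{\tau}$. So the normal subgroup $KR$ of $A$ has an orbit of length at most $6$ on $I$. All of its orbits have the same length, so $R$ acts trivially on $I$. Then $\Pi_{\s}$ only depends on the $M$-orbit of $\s$, and once again $m \leqs 12$.

It follows that $e=1$. So $\mathcal{Q}$ can be viewed as the edge set of a connected regular graph with $m$ edges, which is not $4$-colourable by $(\star)$. By Brooks' theorem \cite{Brooks}, this graph is either complete on five vertices or it has valency at least $5$. In the first case $m=10$, which does not divide $|\Sigma|$, and in the second we have $m \geqs 15$. This final contradiction completes the proof.
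\end{proof}

\section{The examples}\label{s:ex}

\begin{prop}\label{p:ex}
Each case in Table \ref{tab:main} gives an admissible group.
\end{prop}

\begin{proof}
First let $H$ be a subgroup $Z_8$ or $Q_8$ of $\GL_2(3)$, so $H/\la -1 \ra$ acts regularly on the four $1$-spaces in $\F_3^2$. Then $A = 3^2{:}H$ is transitive on the $12$ affine lines, and the orbits of $G = 3^2{:}\la -1 \ra$ are the four parallel classes. A translation fixes the lines in its direction, and every other element of $G$ fixes the lines through its fixed point. So $A$ is admissible.

Now put $\omega = 2 \in \F_7$ and $\theta = \omega-\omega^2$, so $\omega^3=1$ and $\theta^2=-3$. Define the following elements of $\GL_3(7)$:
\[
a = \begin{pmatrix} 1&0&0 \\ 0&\omega&0 \\ 0&0&\omega^2 \end{pmatrix},\;
b = \begin{pmatrix} 0&1&0 \\ 0&0&1 \\ 1&0&0 \end{pmatrix},\;
c = \frac{1}{\theta}\begin{pmatrix} 1&1&1 \\ 1&\omega&\omega^2 \\ 1&\omega^2&\omega \end{pmatrix},\;
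d = \begin{pmatrix} 1&0&0 \\ 0&\omega&0 \\ 0&0&\omega \end{pmatrix}.
\]
Then $P = \la a,b \ra = 3^{1+2}$ is absolutely irreducible, with centre $\la \omega \ra$. Both $c$ and $d$ normalize $P$, and on $P/Z(P)$ they induce elements of $\SL_2(3)$ of order $4$ and $3$, respectively. Also $\det c=1$, so $L = \la P,c,c^d \ra$ is a subgroup of $\SL_3(7)$ that induces $Q_8$ on $P/Z(P)$. An element of $L$ acting trivially on $P/Z(P)$ induces an inner automorphism of $P$, so it is the product of an element of $P$ and a scalar of determinant $1$, and hence it lies in $P$. Thus $L = 3^{1+2}{:}Q_8$. The involution $t=c^2$ inverts $P/Z(P)$ and it maps $(x_0,x_1,x_2)$ to $-(x_0,x_2,x_1)$.

Each of the four maximal subgroups of $P$ leaves invariant exactly three $2$-spaces in $\F_7^3$. Together, these are the $12$ subspaces
\[
x_i = 0 \;\; (0 \leqs i \leqs 2), \qquad x_0+\omega^jx_1+\omega^kx_2 = 0 \;\; (0 \leqs j,k \leqs 2),
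\]
and $L$ permutes them transitively. They cover $\F_7^3$. Indeed, suppose $x_0x_1x_2 \ne 0$. Since $\F_7^{\times} = \pm \la \omega \ra$, after negating and permuting the coordinates we may assume that $x_0,x_1 \in \la \omega \ra$. We can then multiply the coordinates by powers of $\omega$ to obtain $(1,2,4)$ or $(1,1,-2)$, and in both cases the sum is zero.

Let $\Omega$ be the set of $84$ cosets of these subspaces. Then $A = 7^3{:}L$ is transitive on $\Omega$, and the normal subgroup $G = 7^3{:}P\la t \ra$ has index $4$ and four orbits. Let $g \in G$ have linear part $h$. If $h=1$, then $g$ has a fixed point in $\Omega$ by the previous paragraph. Otherwise, it suffices to show that $h$ preserves one of the $12$ subspaces $W$ and acts nontrivially on $\F_7^3/W$, since $g$ then fixes a coset of $W$. If $h \in P$, this holds for one of the three subspaces attached to a maximal subgroup of $P$ containing $h$. And if $h \in Pt$, then $h$ is $P$-conjugate to some $\omega^jt$, which multiplies $x_0$ by $-\omega^j \ne 1$. So $A$ is admissible, and the stabilizer of the subspace $x_0=0$ is $7^2{:}(Z(P) \times \la a,t \ra) = 7^2{:}(3 \times \Sym_3)$.
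\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We continue with the notation introduced in Sections \ref{ss:setup} and \ref{ss:affine}.

\subsection{Extensions of the groups of degree 4}\label{ss:4}

Our first result is essentially contained in \cite{P91}. We include the short proof.

\begin{prop}\label{p:4}
Let $A$ be an extension of an admissible group of degree $4$. Then $A = 3^2{:}H$, where $H = Z_8$ or $Q_8$, acting on the $12$ affine lines in $\F_3^2$, and $G = 3^2{:}\la -1 \ra$.
\end{prop}

\begin{proof}
Here $K = G \ne 1$, so the extension is affine by Lemma \ref{l:nonab}, and $q \leqs 3$ by \eqref{e:V}. If $q=2$, then $A$ is a $2$-group and $G \cap Z(A)$ contains a derangement. So $q=3$. The four hyperplanes $W_{\s}$ cover $V$ and have trivial intersection, so $V = 3^2$ and they are its four subgroups of order $3$. In particular, $C_A(V) = C_K(V) = V$, and $H = A/V$ is a subgroup of $\GL_2(3)$ inducing a regular group on the four $1$-spaces. So $H$ is a $2$-group and $A = V{:}H$. Every involution in $\GL_2(3)$ other than $-1$ fixes exactly two $1$-spaces, so $-1$ is the unique involution in $H$. Thus $|H|=8$ and $H = Z_8$ or $Q_8$. Finally, $-1$ has a unique fixed point in each block, and using these points as origins we can identify $\Omega$ with the set of cosets of the $W_{\s}$.
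\end{proof}

\subsection{Extensions of the groups of degree 12}\label{ss:12}

In this section, $X = E{:}H$ is one of the groups in Proposition \ref{p:4}, where $E=3^2$ is the group of translations and $\Sigma$ is the set of affine lines. A nontrivial translation fixes exactly the three lines in one parallel class, and $-1 \in H$ fixes exactly the four lines through the origin, which form an $H$-orbit. Let $A$ be an extension of $X$.

\begin{lem}\label{l:12a}
The extension is affine and $q=7$.
\end{lem}

\begin{proof}
If $K=1$, then a point stabilizer in $A$ is a proper subgroup of $X_{\s} = \Sym_3$, which is impossible since $G$ has elements of order $2$ and $3$. So by Lemmas \ref{l:nonab} and \ref{l:two}, the extension is affine and $p$ is odd. Let $x \in G$ be a $3$-element that induces a nontrivial translation.

Suppose $p=3$. By Lemma \ref{l:coset}(iii), $W_{\s}$ only depends on the parallel class of $\s$. So $V$ is covered by four subgroups of index $q$ with trivial intersection, and as before we deduce that $V=3^2$ and that these are its four subgroups of order $3$. Since $G$ normalizes each of them, it acts on $V$ by scalars. In particular, $|K:V| \leqs 2$, so the preimage of $E$ in $A$ has a normal Sylow $3$-subgroup $R$, with $V \leqs Z(R)$ and $R/V \cong E$. Therefore, $R'$ is a subgroup of $V$ of order at most $3$ and it is normal in $A$. But $A$ is transitive on the subgroups of order $3$ in $V$, so $R$ is abelian. Now $x \in R$ has a fixed point and $R$ is transitive on each $G$-orbit, so $x$ fixes a $G$-orbit pointwise. This contradicts Lemma \ref{l:coset}(iii).

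Hence $p \geqs 5$, and $q = p \leqs 11$ by \eqref{e:V}. By Lemma \ref{l:coset}(ii), the $3$-element $x$ acts nontrivially on some $V_{\s}$, so $p=7$.
\end{proof}

\begin{prop}\label{p:12}
We have $A = V{:}L$, where $V = 7^3$, $L = P{:}Q_8 \leqs \GL(V)$ and $P = 3^{1+2}$, with $Z(P)$ acting by scalars. The set $\Omega$ consists of the cosets of the $12$ distinct hyperplanes $W_{\s}$. Moreover, if $t$ is the involution in $Q_8$, then $G = V{:}P\la t \ra$ and $\lambda_{\s}(t)=-1$ for each of the four lines $\s$ fixed by $t$.
\end{prop}

\begin{proof}
By Lemma \ref{l:scalar}, each restriction of a character $\lambda_{\s}$ to $K$ is shared by at least $8$ of the $12$ lines, so $K$ acts on $V$ by scalars. Similarly, the number of distinct hyperplanes $W_{\s}$ is at least $8$ and it divides $12$, so they are all distinct. Hence $C_A(V) = C_K(V) = V$. Set $L = A/V \leqs \GL(V)$ and $Z = K/V \leqs \F_7^{\times}$, so $L/Z = X$. Since $|L|$ is prime to $7$, we have $A = V{:}L$. The preimage of $E$ in $L$ is nilpotent; let $P$ be its Sylow $3$-subgroup. Let $S$ be a Sylow $2$-subgroup of $L$ with image $H$ and let $t \in S$ be any element with image $-1$. We proceed in three steps.

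\medskip

\noindent \emph{Step 1. $P = 3^{1+2}$ and $Z(P) \leqs Z$.}

\medskip

Since $|P \cap Z| \leqs 3$, it suffices to show that $P$ is nonabelian. If $P$ is abelian, then $t$ inverts $[P,t]$, which maps onto $E$. Choose $x \in [P,t]$ inducing a nontrivial translation and let $\s$ be the line through the origin fixed by $x$. As $t$ fixes $\s$ and inverts the $3$-element $x$, we get $\lambda_{\s}(x)=1$. Conjugating by $P$, we deduce that $\lambda_{\tau}(x)=1$ for all three lines $\tau$ fixed by $x$. This contradicts Lemma \ref{l:coset}(ii).

\medskip

\noindent \emph{Step 2. $\dim V = 3$.}

\medskip

Let $\varphi_{\s} \in V^*$ be a linear form with kernel $W_{\s}$, so the $\varphi_{\s}$ span $V^*$. By Step 1, every nonzero $P$-submodule of $V^*$ has dimension at least $3$. Therefore, the three forms attached to a parallel class are a basis for an irreducible $P$-submodule. It follows that $V^*$ has a basis $\xi_1, \ldots, \xi_r$ consisting of the forms attached to some of the parallel classes, where $r \in \{3,6,9,12\}$. Let $g$ be the product of the other $12-r$ forms, viewed as a polynomial in the $\xi_i$. By \eqref{e:V}, $g$ vanishes on $(\F_7^{\times})^r$. But a nonzero polynomial of degree at most $5$ in each variable does not vanish on this set, so $r \leqs 6$.

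Suppose $r=6$ and write $g = \sum_i c_i\xi_i^6 + h$, where $h$ is homogeneous of degree $6$ and has degree at most $5$ in each variable. Then $h+\sum_i c_i$ vanishes on $(\F_7^{\times})^6$, so $h=0$. Thus $g$ is invariant under the group of all diagonal matrices, which therefore permutes the six linear factors of $g$, up to scalars. Up to scalars, a form involving $s$ of the variables has an orbit of length $6^{s-1}$, and here $s \geqs 2$ because the $W_{\s}$ are distinct. So all six factors involve the same two variables. This is absurd, since three of them are linearly independent. Hence $r=3$.

\medskip

\noindent \emph{Step 3. Completion of the proof.}

\medskip

Every nontrivial element of $H$ has $-1$ as a power, so $t \in Z(S)$. It follows that $\lambda_{\s}(t) = \pm 1$ takes the same value on the four lines through the origin, and this value is $-1$ by Lemma \ref{l:coset}(ii). If $Z$ contained the scalar $-1$, then the same conclusion would apply to $-t$, which is impossible. So $Z = Z(P)$, $S \cong H$ and $L = P{:}S$. Since $S$ centralizes $Z(P)$, it preserves the commutator form on $P/Z(P) = E$. Hence $H \leqs \SL_2(3)$ and $H=Q_8$. Finally, $Z(P)$ has a unique fixed point in each block, and this identifies $\Omega$ with the set of cosets of the $W_{\s}$.
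\end{proof}

Note that $L_{\s}$ has order $18$. More precisely, if $\s$ passes through the origin, then $L_{\s} = Z(P) \times \la x,t \ra = 3 \times \Sym_3$, where $x$ is a generator of $[P_{\s},t]$. So the point stabilizer in $A$ is $W_{\s}{:}L_{\s} = 7^2{:}(3 \times \Sym_3)$. We will need the following additional properties.

\begin{lem}\label{l:props}
Let $A$ be as in Proposition \ref{p:12}.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] The fixed points of $t$ on $\Omega$ form a single $Q_8$-orbit.
\item[{\rm (ii)}] $L_{\s}$ acts irreducibly on $W_{\s}$.
\item[{\rm (iii)}] $G$ contains an element of order $21$ with exactly two fixed points.
\item[{\rm (iv)}] Some element of $V$ lies in exactly one of the hyperplanes $W_{\s}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $t$ fixes a unique coset of $W_{\s}$ for each line $\s$ through the origin. Fix such a line $\s$ and let $x$ be as above. Use the forms attached to the three lines parallel to $\s$ (including $\s$) as coordinates on $V$. Then $x$ is diagonal, with three distinct eigenvalues since it is $P$-conjugate to every element of $xZ(P)$. The two eigenspaces of $x$ in $W_{\s}$ are interchanged by $t$, which proves (ii).

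For (iii), let $v$ be a nontrivial element of $C_V(x)$, so $xv$ has order $21$. It fixes three blocks. It acts as a nontrivial translation on the block where $x$ has eigenvalue $1$, and it has a unique fixed point in each of the other two.

Finally, the forms attached to the four lines through the origin lie in the $(-1)$-eigenspace of $t$ on $V^*$. Since $t$ is not a scalar, the four hyperplanes have a common $1$-space. By conjugating, the same is true for the four lines through any point of $\F_3^2$. So the hyperplanes attached to the nine lines meeting $\s$ in a point cut out at most three $1$-spaces in $W_{\s}$, and those attached to the other two lines cut out at most two. As $W_{\s}$ contains eight $1$-spaces, (iv) follows.
\end{proof}

\subsection{The groups of degree 84}\label{ss:84}

Now let $X = M{:}L$ be a group of degree $84$ as in Proposition \ref{p:12}, where we write $M = 7^3$ in order to reserve $V$ for its usual role. So $\Sigma$ is a set of affine planes in $M$, which is divided into $12$ parallel classes of size $7$. For a class $\ell$, let $M_{\ell}$ be the plane in $\ell$ containing the origin and let $L_{\ell}$ be its stabilizer in $L$.

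\begin{prop}\label{p:84}
The group $X$ has no extensions.
\end{prop}

\begin{proof}
Seeking a contradiction, let $A$ be an extension. First assume $K=1$, so a point stabilizer $U$ in $A$ is a proper subgroup of $M_{\ell}{:}L_{\ell}$ for some $\ell$. The image of $U$ in $L$ contains a conjugate of every element of $P\la t \ra$. In particular, it contains $Z(P)$, a noncentral element of $P$ and an involution, so it is equal to $L_{\ell}$. Similarly, $U \cap M \ne 1$, so $M_{\ell} \leqs U$ by Lemma \ref{l:props}(ii). This is a contradiction.

Therefore $K \ne 1$. Since the $12$ subspaces $M_{\ell}$ are distinct, Lemma \ref{l:nonab} shows that the extension is affine. Here $q \leqs 83$ by \eqref{e:V}, and $p$ is odd by Lemmas \ref{l:two} and \ref{l:props}(i). By parts (iii) and (iv) of Lemma \ref{l:props}, we may choose
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] a $\{3,7\}$-element $g \in G$ with $|\Fix_{\Sigma}(g)|=2$; and
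\item[(b)] a $7$-element $u \in G$, with image $\bar{u} \in M$, such that $\Fix_{\Sigma}(u)$ is a single class $\ell$.
\end{itemize}
By Lemma \ref{l:coset}(ii), we have $C_{V_{\tau}}(g)=1$ for some $\tau \in \Fix_{\Sigma}(g)$.

\medskip

\noindent \emph{Case 1. $p=3$ or $5$.}

\medskip

If $p=3$, then $q \leqs 3^4$. Since $|\GL_4(3)|$ is prime to $7$, it follows that $g$ acts on $V_{\tau}$ as a $3$-element, so $C_{V_{\tau}}(g) \ne 1$. If $p=5$, then $q \leqs 5^2$ and $|\GL_2(5)|$ is prime to $7$, so $u$ centralizes $V_{\s}$ for all $\s \in \ell$. Then Lemma \ref{l:coset}(i) gives $q \leqs 7$, so $q=5$ and $g$ centralizes $V_{\tau}$. In both cases we have a contradiction.

\medskip

\noindent \emph{Case 2. $p=7$.}

\medskip

By applying Lemma \ref{l:coset}(iii) to $u$, we see that $W_{\s}$ only depends on the class of $\s$. So $V$ is a union of $12$ subgroups of index $q$, which forces $q=7$. Write $W = W_{\s}$ for $\s \in \ell$. The preimage $\widetilde{M}$ of $M$ in $A$ normalizes each $W_{\s}$, so it acts on $V$ as a group of exponent dividing $6$. Hence $R = C_{\widetilde{M}}(V)$ is a normal subgroup of $A$ containing $u$, with $V \leqs Z(R)$ and $R/V \cong M$.

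Let $R_{\ell}$ be the preimage of $M_{\ell}$ in $R$. For each $\s \in \ell$, this group fixes $\s$ and centralizes $V_{\s}$, so it induces the abelian group $V_{\s}$ on $\Delta_{\s}$. Therefore $[R_{\ell},R_{\ell}] \leqs W$, and commutation induces a bilinear map
\[
M_{\ell} \times M/M_{\ell} \to V/W.
\]
These spaces have dimensions $2$, $1$ and $1$, so the left kernel is nonzero. It is also $L_{\ell}$-invariant, so it is equal to $M_{\ell}$ by Lemma \ref{l:props}(ii). In particular, $[u,R] \leqs W$. This means that $u$ is central in the transitive group induced by $R$ on $\bigcup_{\s \in \ell} \Delta_{\s}$. Since $u$ has a fixed point in this set, it fixes every point of it, and this contradicts Lemma \ref{l:coset}(iii).

\medskip

\noindent \emph{Case 3. $p \geqs 11$.}

\medskip

Here $q=p$. By Lemma \ref{l:coset}(ii), $u$ acts nontrivially on some $V_{\s}$, so $7$ divides $p-1$ and thus $p \geqs 29$. By Lemma \ref{l:scalar}, the characters $\lambda_{\s}$ have at most two distinct restrictions to $K$. Since $MP$ has odd order, its preimage $B$ in $A$ fixes each of them. In particular, the $\lambda_{\s}$ with $\s \in \ell$ have a common restriction $\mu$. Then $\bar{B} = B/\ker \mu$ is a central extension of $MP$ by $K/\ker \mu$, and for $\s \in \ell$ we can view $\lambda_{\s}$ as a character of $\bar{B}_{\s}$.

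Let $R$ be the Sylow $7$-subgroup of the preimage of $M$ in $\bar{B}$, which is nilpotent, and let $z \in \bar{B}$ be a $3$-element whose image in $X$ is the scalar $2 \in Z(P)$. Commutation in $R$ induces a bilinear map $\beta : M \times M \to Z(\bar{B})$, and conjugation by $z$ gives $\beta(v,w) = \beta(v,w)^4$ for all $v,w \in M$. Since $\beta(v,w)^7=1$, we deduce that $R$ is abelian. So $R = C_R(z) \times [R,z]$, and $[R,z]$ maps isomorphically onto $M$. Let $y \in [R,z]$ be the element with image $\bar{u}$, so $y^z=y^2$. Now $z$ fixes the plane $\s_0 = M_{\ell}$, so $\lambda_{\s_0}(y) = \lambda_{\s_0}(y)^2$ and thus $\lambda_{\s_0}(y)=1$. As $R$ is abelian and transitive on $\ell$, it follows that $\lambda_{\s}(y)=1$ for all $\s \in \ell$. But then a preimage of $y$ in $G$ violates Lemma \ref{l:coset}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By factoring out the core of $U$, we may assume that $U$ is core-free. Choose a chain $U = U_m < \cdots < U_1 < U_0 = G$ in which each subgroup is maximal in the next, and let $A_i$ be the permutation group induced by $A$ on the cosets of $U_i$. Then $A_0$ is admissible of degree $4$, each $A_{i+1}$ is an extension of $A_i$, and $A_m = A$. By Propositions \ref{p:4}, \ref{p:12} and \ref{p:84} we have $m \leqs 2$, and $(A,G,U)$ is one of the cases in Table \ref{tab:main} when $m \geqs 1$. All of these cases occur by Proposition \ref{p:ex}.
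\end{proof}

\section{Kronecker classes}\label{s:fields}

In this section, $K$ and $L$ once again denote finite extensions of a number field $k$. Let $A$ be the Galois group of a finite Galois extension of $k$ containing both fields, and let $B$ and $U$ be the subgroups fixing $K$ and $L$, respectively. By the Chebotarev density theorem (see \cite{Jehne,Klingen}), $K$ and $L$ are Kronecker equivalent if and only if
\begin{equation}\label{e:kron}
\bigcup_{a \in A} B^a = \bigcup_{a \in A} U^a.
\end{equation}
Let $G$ be the core of $B$ in $A$, so $\Gamma = A/G$ is the Galois group of the normal closure of $K$.

\begin{lem}\label{l:reduce}
Suppose $n = [K:k] \leqs 4$ and \eqref{e:kron} holds. After replacing $L$ by a conjugate, we have $UG=B$, so $K \subseteq L$. Moreover, $G$ has index $n$ in a subgroup $A_0$ of $A$ that is transitive on the cosets of $U$, and $U \cap G$ is an $A_0$-covering subgroup of index $[L:K]$ in $G$.
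\end{lem}

\begin{proof}
View $\Gamma$ as a transitive subgroup of $\Sym_n$, with point stabilizer $B/G$. By \eqref{e:kron}, the groups $UG/G$ and $B/G$ contain the same cycle types. If $B/G$ is $1$, $Z_2$, $Z_3$ or $\Sym_3$, then the nontrivial elements of $UG/G$ are, respectively, absent, transpositions, $3$-cycles, or both transpositions and $3$-cycles. In each case $UG/G$ fixes a point and has the same order as $B/G$, so we may assume that $UG=B$.

Every transitive group of degree at most $4$ has a regular subgroup; let $A_0/G$ be such a subgroup of $\Gamma$. Then $A = BA_0 = UA_0$, so every $A$-conjugate of $U$ is an $A_0$-conjugate. Since $G \leqs B$, it follows from \eqref{e:kron} that $U \cap G$ is an $A_0$-covering subgroup of $G$, and its index is $|B:U| = [L:K]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quartic}]
The first assertion follows from Lemma \ref{l:reduce} and Theorem \ref{t:main}. So let us assume that $K \subseteq L$, $d = [L:k]>4$ and $A$ is the Galois group of the normal closure of $L$. Then $A$ is faithful on the set $\Omega$ of cosets of $U$, and $A_0$ is one of the admissible groups in Table \ref{tab:main}. The group $A$ induces $\Gamma$ on the four $G$-orbits, and \eqref{e:kron} says that each element of $A$ that stabilizes a $G$-orbit has a fixed point in $\Omega$.

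Suppose $d=12$ and write $G = V{:}\la t \ra$ with $V=3^2$. The $G$-orbits correspond to the $1$-spaces in $V$, so $C_A(V)=V$. By the Frattini argument, $A = V{:}H$ acts on the affine lines in $V$, where $H = C_A(t)$ is the full preimage in $\GL_2(3)$ of $\Gamma \leqs {\rm PGL}_2(3) = \Sym_4$. If $3$ divides $|\Gamma|$, then in suitable coordinates $A$ contains the map $(x,y) \mapsto (x+y,y+1)$, which stabilizes a parallel class but fixes no line. So $\Gamma = Z_4$, $2^2$ or ${\rm D}_8$, and correspondingly $H = Z_8$, $Q_8$ or ${\rm SD}_{16}$. In the last case, the stabilizer in $H$ of a $1$-space is $2^2$. Thus the fixed field $F$ of $V$ satisfies the conditions in Table \ref{tab:fields}.

Now suppose $d=84$, and put $M = O_7(G)$ and $P = O_3(G/M)$. The previous paragraph applies to the action of $A$ on the $12$ orbits of $M$, with $V = P/Z(P)$. Since $Z(P)$ acts faithfully on $M$ by scalars, it is central in $A/M$. So $A$ preserves the commutator form on $V$, and we conclude that $H=Q_8$ and $\Gamma = 2^2$.

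Conversely, suppose $F$ is as in Table \ref{tab:fields}. We can identify $\Gal(F/k)$ with a subgroup $H$ of $\GL_2(3)$ so that $\Gal(F/K)$ is the stabilizer of a $1$-space (note that ${\rm SD}_{16}$ has a unique class of subgroups $2^2$). By a theorem of Shafarevich \cite[Section IX.6]{NSW}, every finite split embedding problem with nilpotent kernel over a number field has a proper solution. So $F$ lies in a Galois extension of $k$ with group $A = 3^2{:}H$. If $H=Q_8$, then by applying the theorem twice we see that $F$ also lies in a Galois extension with group $A = 7^3{:}(3^{1+2}{:}Q_8)$, as constructed in Section \ref{s:ex}. In each case, let $L$ be the fixed field of a point stabilizer in the action of degree $12$ or $84$.

If $H=Z_8$ or $Q_8$, then \eqref{e:kron} holds by Proposition \ref{p:ex}. If $H = {\rm SD}_{16}$, then an element of $A$ stabilizing a parallel class is either a translation, or its linear part is diagonalizable with an eigenvalue $-1$. In both cases it fixes a line, so \eqref{e:kron} holds once again.
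\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tower}]
By Lemma \ref{l:reduce}, a field in the Kronecker class of $K$ has degree at most $nf(n)$ over $k$, where $n = [K:k]$. We have $f(1)=f(2)=1$ by \cite{Jordan,Saxl}, $f(3) \leqs 10$ by \cite{CGS}, and $f(4)=21$ by Theorem \ref{t:main}. The result follows.
\end{proof}

\end{document}
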